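\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of slow motion for gradient systems\\ with wells of equal depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bethuel, Orlandi and Smets proved that the fronts of a one-dimensional gradient system with wells of equal depth move exponentially slowly, for every initial datum of finite energy. We give a short proof of their theorem, which consists in touching the time integral of the discrepancy from above by parabolas. It requires no covering argument, no stopping times and no iteration, and the resulting constant is polynomial in the energy.
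\end{abstract}

\section{Introduction}

\subsection{The equation and the potential}

This paper is concerned with the system
\begin{equation}\label{pde}
v_t-v_{xx}=-\nabla V(v),\qquad v:\R\times[0,+\infty)\to\R^k,
\end{equation}
which is the gradient flow in $L^2$ of
$$
\E(u)=\int_\R e(u),\qquad e(u)=\frac{|u'|^2}{2}+V(u).
$$
We work in the setting of Bethuel, Orlandi and Smets \cite{BOS}. The potential $V:\R^k\to\R$ is smooth and has the following properties.
\begin{itemize}
\item[$(\text{H}_1)$] $V\geq0$, and its zero set $\Sigma=\{\sigma_1,\dots,\sigma_q\}$ is finite, with $q\geq2$.
\item[$(\text{H}_2)$] Each of the matrices $\nabla^2V(\sigma_i)$ is positive definite.
\item[$(\text{H}_3)$] For some $\alpha_\infty>0$, one has $y\cdot\nabla V(y)\geq\alpha_\infty|y|^2$ whenever $|y|$ is large enough.
\end{itemize}
The initial datum $v^0=v(\cdot,0)$ is only required to satisfy
$$
\E(v^0)\leq M_0<+\infty. \leqno{(\text{H}_0)}
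$$
As in \cite{BOS}, we take the classical Cauchy theory for granted: $v-v^0$ belongs to $C([0,+\infty);H^1(\R))$, $v$ is smooth for $t>0$, and
\begin{equation}\label{energy}
\E(v(\cdot,t))+\int_0^t\|v_t(\cdot,s)\|_2^2\,ds=\E(v^0)\leq M_0\qquad\text{for all }t\geq0.
\end{equation}

\subsection{The front set}

Let $2\lambda>0$ be the smallest of the eigenvalues of the matrices $\nabla^2V(\sigma_i)$. Fix $\mu_0>0$ such that the open balls $B(\sigma_i,\mu_0)$ are pairwise disjoint and $\nabla^2V\geq\lambda\,{\rm Id}$ on each of them. Expanding $V(\sigma)=0$ about the point $y$ by Taylor's formula, we get
\begin{equation}\label{convex}
(y-\sigma)\cdot\nabla V(y)\geq V(y)+\frac\lambda2|y-\sigma|^2\qquad\text{if }\sigma\in\Sigma\text{ and }|y-\sigma|\leq\mu_0.
\end{equation}
The {\bf front set} of a map $u$, and that of the solution at time $t$, are
$$
\D(u)=\{x:\ \dist(u(x),\Sigma)\geq\mu_0\},\qquad \D(t)=\D(v(\cdot,t)).
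$$
Each front carries a definite amount of energy. This is the content of the usual clearing-out lemma.

\begin{lemma}\label{clearing}
There is $\eta_0>0$, depending only on $V$ and $\mu_0$, such that for every interval $I$ of length at least $1$ and every $u:I\to\R^k$,
$$
\int_Ie(u)\leq\eta_0\quad\Longrightarrow\quad\D(u)\cap I=\emptyset.
$$
\end{lemma}

From now on $\eta_0$ is any constant with this property, and we assume, as in \cite{BOS}, that $M_0\geq\eta_0$.

\subsection{Slow motion of the front set}

Set $\alpha_0=32M_0/\eta_0$. The following statement is the main result of \cite{BOS}.

\begin{theorem}\label{main}
Let $(\text{H}_0)$--$(\text{H}_3)$ hold. There is $K_0>0$, depending only on $V$ and $M_0$, such that for every $R\geq\alpha_0$,
\begin{equation}\label{inclusion}
\D(t)\subset\D(0)+[-R,R]\qquad\text{for }\ 0\leq t\leq\Big(\frac{R}{K_0}\Big)^2\exp\Big(\frac{R}{K_0}\Big).
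\end{equation}
\end{theorem}

Here $\mu_0$ and $\eta_0$ are regarded as fixed together with $V$. Our proof gives $K_0\leq C(M_0/\eta_0)^3$ with $C$ independent of $M_0$, whereas the constant computed in \cite[Section 7]{BOS} exceeds $\alpha_0^{2(M_0/\eta_0)^2}$.\footnote{Section numbers and constants refer to the arXiv version of \cite{BOS}.}

The version with a small parameter, \cite[Theorem 1bis]{BOS}, follows by scaling. Suppose that $\partial_tv_\eps-\partial_{xx}v_\eps=-\eps^{-2}\nabla V(v_\eps)$ and that $\int_\R\big(\frac\eps2|\partial_xv_\eps|^2+\frac1\eps V(v_\eps)\big)\leq M_0$ at time $0$. Then Theorem \ref{main} applies to $v(x,t)=v_\eps(\eps x,\eps^2t)$. Hence the inclusion in \eqref{inclusion} holds for $v_\eps$ when $R\geq\alpha_0\eps$ and $0\leq t\leq(R/K_0)^2\exp(R/(K_0\eps))$.

\medskip

\noindent{\bf A brief review of earlier work.} For the scalar equation with two wells, exponentially slow motion was established by Carr and Pego \cite{CP} and by Fusco and Hale \cite{FH}, who linearized around chains of stationary fronts. Fusco \cite{Fu} has studied such layer dynamics for systems. Bronsard and Kohn \cite{BK} introduced an energy method for well-prepared data, which Grant \cite{Gr} sharpened to reach exponential time scales. More general scalar data were treated by Chen \cite{Ch}, using comparison arguments, and by Otto and Reznikoff \cite{OR}, using inequalities between energy and dissipation. For systems, Risler \cite{Ri} describes the behavior as $t\to+\infty$ under weak assumptions, but without rates.

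Theorem \ref{main} assumes nothing about stationary fronts, and nothing about the datum beyond its energy. Bethuel and Smets obtained an algebraic counterpart for degenerate wells \cite{BS1}, and a motion law in the degenerate scalar case \cite{BS2}. As explained in the introduction of \cite{BS2}, these papers share the approach of \cite{BOS}: the local energy identity is tested with functions which are affine near the fronts, and parabolic estimates are used away from them. To choose such test functions one has to know where the fronts are. In \cite{BOS} they are therefore grouped into well-separated clusters. An early exit from a cluster is shown to force either dissipation or a splitting, and the construction is then restarted at a new time and scale. We are not aware of a proof of Theorem \ref{main} along different lines.

\subsection{Elements of the proof}

Theorem \ref{main} will follow quickly from the fact that fronts need a very long time to reach the middle of an interval where the initial energy is small. Let
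\begin{equation}\label{defN}
N=\Big\lceil\frac{4M_0}{\eta_0}\Big\rceil,\qquad\text{so that}\qquad M_0\leq\frac{N\eta_0}{4}\quad\text{and}\quad 4\leq N\leq\frac{5M_0}{\eta_0}.
\end{equation}

\begin{proposition}\label{persist}
There is $C_1\geq1$, depending only on $\lambda$, $\mu_0$ and $\eta_0$, with the following property. Let $x_0\in\R$ and $\rho\geq1$ be such that
\begin{equation}\label{small}
\int_{x_0-\rho}^{x_0+\rho}e(v^0)\leq\frac{\eta_0}{4},
\end{equation}
and set $h=\rho/(4N)$. Then $x_0\notin\D(t)$ in each of the two cases
\begin{itemize}
\item[\rm(i)] $0\leq t\leq h^2$;
\item[\rm(ii)] $h\geq32C_1N$ and $0\leq t\leq\exp(h/C_1)$.
\end{itemize}
\end{proposition}

The proof uses the {\bf discrepancy} and its integral in time,
$$
\xi(u)=\frac{|u'|^2}{2}-V(u),\qquad \Xi(x,t)=\int_0^t\xi(v)(x,s)\,ds.
$$
The local energy identity implies $\Xi_{xx}\geq e(v)-e(v^0)$. In a region of small initial energy, a front thus appears as a convex corner in the graph of $\Xi(\cdot,t)$. Lower a wide parabola onto this graph. It cannot touch near a corner, so that the contact point is far from all the fronts, wherever they are. At such a point $\Xi_t=\xi(v)$ is bounded by a multiple of the dissipation rate, plus an exponentially small term. By \eqref{energy}, the height of the parabola then changes by $O(M_0)$ at most over an exponentially long time. Comparing two such parabolas, we find that the contact point stays close to the vertex, and hence that the vertex is not reached by the fronts.

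Several ingredients are borrowed. From \cite{BOS} we take Lemma \ref{clearing}, the local energy identity written with the discrepancy, the idea of treating $v_t$ as a forcing term at fixed time (used there for another purpose, in Section 9), and the concluding combination of the pigeonhole and maximum principles (used there for short times, in Section 3). The bound of Lemma \ref{off} by the dissipation is in the spirit of \cite{OR}. The derivative $\Xi_x$ is the time-integrated energy flux studied by Gallay and Slijep\v{c}evi\'c \cite{GS}. The height of a touching parabola is the sup-convolution, familiar from \cite{LL} and from the theory of viscosity solutions \cite{CIL}, and we differentiate it by the classical envelope argument \cite{Da}. The point which we believe to be new is the use of the sup-convolution of $\Xi$. It replaces the coverings, stopping times and iteration of \cite[Sections 5--7]{BOS}.

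All these ingredients are proved below. Besides the Cauchy theory, the only result on parabolic equations that we use is the weak maximum principle for the heat equation in a rectangle.

\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{Estimates at a fixed time}

This section does not involve the evolution. We first recall why the clearing-out lemma holds, and then bound the discrepancy far from the front set.

\medskip

\noindent{\bf Proof of Lemma \ref{clearing}.} By $(\text{H}_3)$, $V$ tends to infinity at infinity, so that $m=\inf\{V(y):\dist(y,\Sigma)\geq\mu_0/2\}$ is positive. Take $0<\eta_0<\min(m,\mu_0^2/8)$. Suppose that $\int_Ie(u)\leq\eta_0$ and $x\in\D(u)\cap I$, and let $J\subset I$ be an interval of length $1$ containing $x$. By the Cauchy--Schwarz inequality, $|u-u(x)|\leq\sqrt{2\eta_0}<\mu_0/2$ on $J$. Hence $V(u)\geq m>\eta_0$ on $J$, a contradiction.\qed

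\medskip

For $u\in C^2(\R;\R^k)$ and $f=u''-\nabla V(u)$ we have $\xi(u)'=u'\cdot f$, and therefore
\begin{equation}\label{xibounds}
|\xi(u)|\leq e(u),\qquad|\xi(u)'|\leq e(u)+\tfrac12|f|^2.
\end{equation}
The next lemma defines the constant $C_1$ of Proposition \ref{persist}.

\begin{lemma}\label{off}
There is $C_1\geq1$, depending only on $\lambda$, $\mu_0$ and $\eta_0$, such that for $u$ and $f$ as above, if $h\geq4$ and $\D(u)\cap[x-\frac h2,x+\frac h2]=\emptyset$, then
$$
|\xi(u)(x)|\leq C_1\Big(\|f\|_2^2+\eta_0\exp\Big(-\frac{h}{C_1}\Big)\Big).
$$
\end{lemma}

\begin{proof}
Assume $x=0$, and set $L=h/2\geq2$ and $c=\sqrt{\lambda/2}$. By connectedness, $u$ maps $[-L,L]$ into a single ball $B(\sigma,\mu_0)$, with $\sigma\in\Sigma$. Let $w=\frac12|u-\sigma|^2$. From \eqref{convex} and the inequality $|u-\sigma||f|\leq\frac\lambda2w+\lambda^{-1}|f|^2$ we obtain, on $[-L,L]$,
$$
w''=|u'|^2+(u-\sigma)\cdot(\nabla V(u)+f)\geq e(u)+c^2w-\lambda^{-1}|f|^2.
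$$
We multiply by $\varphi(y)=\sinh(c(L-|y|))$. Integrating by parts on $[-L,0]$ and on $[0,L]$, where $\varphi''=c^2\varphi$, gives
$$
\int_{-L}^L(w''-c^2w)\varphi=c\,w(L)+c\,w(-L)-2c\cosh(cL)\,w(0)\leq c\mu_0^2.
$$
Now $0\leq\varphi\leq\exp(cL)$ on $[-L,L]$. Since $L\geq2$, we also have $\varphi\geq\gamma\exp(cL)$ on $[0,1]$, with $\gamma>0$ depending only on $c$. It follows that
$$
\gamma\int_0^1e(u)\leq c\mu_0^2\exp(-cL)+\lambda^{-1}\|f\|_2^2.
$$
This proves the lemma, because by \eqref{xibounds}
\[
|\xi(u)(0)|\leq\int_0^1\big(|\xi(u)|+|\xi(u)'|\big)\leq2\int_0^1e(u)+\tfrac12\|f\|_2^2.\qedhere
\]
\end{proof}

\section{The integrated discrepancy}

We write $e(x,t)$ and $\xi(x,t)$ for the energy density and the discrepancy of $u=v(\cdot,t)$. For this map, $f=v_t(\cdot,t)$ when $t>0$. Since $\xi(\cdot,t)$ is integrable, \eqref{xibounds} yields
\begin{equation}\label{xisup}
\|\xi(\cdot,t)\|_\infty\leq\|\xi_x(\cdot,t)\|_1\leq M_0+\tfrac12\|v_t(\cdot,t)\|_2^2.
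\end{equation}
By \eqref{energy}, the right-hand side is integrable on every interval $(0,T)$. Thus $\Xi$ is well defined and continuous, it is bounded at each time, and $\Xi_t=\xi$ for $t>0$.

\begin{lemma}\label{Xi}
For every $t\geq0$, the function $\Xi(\cdot,t)$ is of class $C^1$, its derivative is absolutely continuous, and
\begin{equation}\label{Xibounds}
\Xi_{xx}(\cdot,t)\geq e(\cdot,t)-e(\cdot,0)\ \text{ a.e.},\qquad|\Xi_x(\cdot,t)|\leq M_0,\qquad|\Xi(\cdot,t)|\leq M_0\sqrt t.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$, equation \eqref{pde} gives the local energy identity
$$
e_t=(v_x\cdot v_t)_x-|v_t|^2=\xi_{xx}-|v_t|^2.
$$
Integrating in time, we obtain, in the sense of distributions on $\R$,
$$
\Xi_{xx}(\cdot,t)=e(\cdot,t)-e(\cdot,0)+\int_0^t|v_t(\cdot,s)|^2\,ds.
$$
This proves the first inequality, and by \eqref{energy} it shows that $\|\Xi_{xx}(\cdot,t)\|_1\leq2M_0$. Hence $\Xi_x(\cdot,t)$ is absolutely continuous and has limits at $\pm\infty$. These limits vanish since $\Xi(\cdot,t)$ is bounded, so that $|\Xi_x|\leq\frac12\|\Xi_{xx}(\cdot,t)\|_1\leq M_0$. Finally, $|\Xi(y,t)|\geq(|\Xi(x,t)|-M_0|y-x|)_+$ for all $x$ and $y$. Integration in $y$ gives $\Xi(x,t)^2/M_0\leq\|\Xi(\cdot,t)\|_1\leq M_0t$.
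\end{proof}

Fronts are detected by the second differences
$$
\Delta_r\Xi(x,t)=\Xi(x+r,t)+\Xi(x-r,t)-2\,\Xi(x,t).
$$

\begin{lemma}\label{corner}
Let $r\geq1$. If $\int_{x-r}^{x+r}e(v^0)\leq\eta_0/4$ and $\Delta_r\Xi(x,t)\leq\eta_0r/4$, then
$$
\D(t)\cap[x-\tfrac r2,x+\tfrac r2]=\emptyset.
$$
\end{lemma}

\begin{proof}
By Taylor's formula and the first inequality in \eqref{Xibounds},
$$
\frac{\eta_0r}{4}\geq\Delta_r\Xi(x,t)=\int_{x-r}^{x+r}(r-|y-x|)\,\Xi_{xx}(y,t)\,dy\geq\frac r2\int_{x-r/2}^{x+r/2}e(y,t)\,dy-\frac{\eta_0r}{4}.
$$
The last integral is thus at most $\eta_0$, and Lemma \ref{clearing} applies.
\end{proof}

\section{Proof of Proposition \ref{persist}}

We may assume that $x_0=0$. In case (i), \eqref{Xibounds} and \eqref{defN} give
$$
\Delta_\rho\Xi(0,t)\leq4M_0h\leq N\eta_0h=\frac{\eta_0\rho}{4},
$$
and the conclusion follows from Lemma \ref{corner} with $r=\rho$.

We turn to case (ii). Define
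$$
P(z)=\frac{\eta_0}{8h}z^2,\qquad H(a,t)=\max_{x\in\R}\big[\Xi(x,t)-P(x-a)\big].
$$
The maximum is achieved, since $\Xi(\cdot,t)$ is continuous and bounded. We call any maximizer a {\it contact point} for $(a,t)$.

\medskip

\noindent{\bf Step 1: contact points are far from the fronts.} If $|a|\leq Nh$, $t\geq0$ and $x$ is a contact point for $(a,t)$, then
\begin{equation}\label{contact}
|x-a|\leq Nh\qquad\text{and}\qquad\D(t)\cap[x-\tfrac h2,x+\tfrac h2]=\emptyset.
\end{equation}

\begin{proof}
At a contact point, $P'(x-a)=\Xi_x(x,t)$. Hence $\frac{\eta_0}{4h}|x-a|\leq M_0\leq\frac{N\eta_0}{4}$, which is the first claim. In particular $|x|+h\leq(2N+1)h\leq\rho$, so that $\int_{x-h}^{x+h}e(v^0)\leq\eta_0/4$ by \eqref{small}. Comparing the maximum with the values at $x\pm h$, we also find
$$
\Delta_h\Xi(x,t)\leq P(x-a+h)+P(x-a-h)-2P(x-a)=\frac{\eta_0h}{4}.
$$
The second claim follows from Lemma \ref{corner} with $r=h$.
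\end{proof}

\noindent{\bf Step 2: bound on the height of the parabolas.} If $|a|\leq Nh$ and $0\leq t\leq\exp(h/C_1)$, then
\begin{equation}\label{height}
|H(a,t)|\leq2C_1M_0.
\end{equation}

\begin{proof}
We have $H(a,0)=0$, and $|H(a,t_2)-H(a,t_1)|\leq\int_{t_1}^{t_2}\|\xi(\cdot,s)\|_\infty\,ds$ for $0\leq t_1\leq t_2$. By \eqref{xisup}, $H(a,\cdot)$ is therefore absolutely continuous on $[0,t]$. Let $s\in(0,t)$ be a time at which it is differentiable, and let $x$ be a contact point for $(a,s)$. The function
$$
\tau\mapsto H(a,\tau)-\Xi(x,\tau)+P(x-a)
$$
is nonnegative and vanishes at $\tau=s$, so that $H_t(a,s)=\xi(x,s)$. In view of \eqref{contact}, and since $h\geq32C_1N\geq4$, Lemma \ref{off} yields
$$
|H_t(a,s)|\leq C_1\Big(\|v_t(\cdot,s)\|_2^2+\eta_0\exp\Big(-\frac h{C_1}\Big)\Big).
$$
Integrating over $(0,t)$ and using \eqref{energy}, we get $|H(a,t)|\leq C_1(M_0+\eta_0)\leq2C_1M_0$.
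\end{proof}

\noindent{\bf Step 3: conclusion.} Let $0\leq t\leq\exp(h/C_1)$ and let $x$ be a contact point for $(0,t)$. By Step 1, $|x|\leq Nh$, so that \eqref{height} holds both for $a=0$ and for $a=x$. Since $\Xi(x,t)\leq H(x,t)$, we deduce
$$
P(x)=\Xi(x,t)-H(0,t)\leq H(x,t)-H(0,t)\leq4C_1M_0\leq C_1N\eta_0\leq\frac{\eta_0h}{32}=P\Big(\frac h2\Big).
$$
Thus $0\in[x-\frac h2,x+\frac h2]$, and $0\notin\D(t)$ by \eqref{contact}.\qed

\section{Proof of Theorem \ref{main}}

Let $R\geq\alpha_0$, and set
$$
K_0=256\,C_1N^3,\qquad\theta=\frac R{K_0},\qquad T=\theta^2\exp\theta.
$$
Let $x_0\notin\D(0)+[-R,R]$, which means that $\D(0)\cap[x_0-R,x_0+R]=\emptyset$. We have to show that $x_0\notin\D(t)$ for $0\leq t\leq T$.

\medskip

\noindent{\bf Step 1: two points which the fronts do not reach.} Set $\rho=R/(2N)$. By \eqref{defN}, $\rho\geq32/10>1$. Divide each of $[x_0-R,x_0]$ and $[x_0,x_0+R]$ into $N$ intervals of length $2\rho$. On each side, one of these intervals carries initial energy at most $M_0/N\leq\eta_0/4$. Let $x_-<x_0<x_+$ be the midpoints of two such intervals.

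We apply Proposition \ref{persist} at $x_\pm$, with $h=R/(8N^2)=32C_1N\theta$. If $\theta<1$, then $T\leq3\theta^2\leq h^2$, and case (i) applies. If $\theta\geq1$, then $h\geq32C_1N$ and $T\leq\exp(2\theta)\leq\exp(h/C_1)$, and case (ii) applies. Either way,
$$
x_\pm\notin\D(t)\qquad\text{for }0\leq t\leq T.
$$

\noindent{\bf Step 2: no front appears between them.} Consider the rectangle $\Lambda=[x_-,x_+]\times[0,T]$. Its parabolic boundary is compact and connected, and $\dist(v,\Sigma)<\mu_0$ there. Hence there are $\sigma\in\Sigma$ and $\mu<\mu_0$ such that $|v-\sigma|\leq\mu$ on this boundary. Suppose that $|v-\sigma|$ takes the value $\mu_0$ in $\Lambda$, and let $t_*>0$ be the first time at which it does. On $[x_-,x_+]\times(0,t_*]$, \eqref{convex} gives
$$
(\partial_t-\partial_{xx})|v-\sigma|^2=-2|v_x|^2-2(v-\sigma)\cdot\nabla V(v)\leq0.
$$
By the weak maximum principle, $|v-\sigma|\leq\mu<\mu_0$ on this set, a contradiction. Therefore $|v-\sigma|<\mu_0$ throughout $\Lambda$. In particular $x_0\notin\D(t)$ for $0\leq t\leq T$.\qed

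\end{document}
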